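\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}
\title[Tautological vanishing for spaces of maps]{Vanishing in the tautological ring of spaces of maps to projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Looijenga's vanishing theorem from the moduli space of smooth curves of genus $g$ to the space of based maps from such curves to $\PP^r$. For maps of large degree, the top nonzero degree of the tautological ring is exactly $g$ when $r=2,3$, and exactly $\lfloor 4g/3\rfloor$ when $r=4,5$. For every $r$ we prove vanishing above $(2-1/\lfloor r/2\rfloor)g$. We also determine, up to an additive constant, the top degree for unramified maps to $\PP^r$ with $3\leq r\leq 6$, and we show that the bound suggested by the dimension of complete subvarieties is false for $r\geq 4$.
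\end{abstract}

\maketitle

\section{Introduction}

Let $\M_g(\PP^r,d)$ be the moduli space of maps $f\colon C\to\PP^r$ of degree $d\geq 1$ from smooth connected projective curves of genus $g\geq 1$. Its universal curve $\pi$ carries the divisor classes $K=c_1(\omega_\pi)$ and $H=c_1(f^*\calO(1))$. The tautological ring $R^*(\M_g(\PP^r,d))$ is the subring of the Chow ring generated by the classes
\[
\pi_*(K^aH^b),\qquad a+b\geq 2,
\]
and the same definition applies to the base of any family of such maps. The classes with $b=0$ generate the tautological ring of $\M_g$, for which the basic vanishing result is the following part of Faber's conjectures \cite{Faber}:

\begin{theorem}[Looijenga \cite{Looijenga}]\label{thm:Looijenga}
For $g\geq 2$, we have $R^k(\M_g)=0$ when $k>g-2$.
\end{theorem}

This recovers Diaz's bound $g-2$ on the dimension of a complete subvariety of $\M_g$ \cite{Diaz}. It was extended to pointed and stable curves by Ionel \cite{Ionel} and by Graber and Vakil \cite{GV}.

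We consider the corresponding problem for spaces of maps. Relations among their tautological classes were constructed by Bae \cite{Bae}, and Hurwitz spaces of low degree were studied by Canning and Larson \cite{CL}. To our knowledge, however, no sharp vanishing theorem was known for any $r\geq2$. There is an evident guess. By Diaz's bound and the rigidity lemma, a complete subvariety of $\M_g(\PP^r,d)$ has dimension at most $g+r-2$ when $g\geq 2$, so one might expect the tautological ring to vanish above this degree.

Our sharpest results concern based maps. Let $\N_g(\PP^r,d)$ be the moduli space of tuples $(C,p,v,f)$, where $v$ is a nonzero tangent vector at $p\in C$ and $f(p)=[1:0:\cdots:0]$. In view of Segal's theorem \cite{Segal}, this is the algebraic counterpart of the space of surfaces with one boundary circle in the background space $\PP^r$, whose stable cohomology was computed by Cohen and Madsen \cite{CM}. Its tautological classes are pulled back from the universal Jacobian over $\M_{g,1}$. The results of Looijenga \cite{Looijenga} and Yin \cite{Yin} therefore give vanishing above degree $2g-1$, which is the best earlier bound of which we are aware.

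For $r\geq 2$, set
\[
t(g,r)=\begin{cases}
g, & r=2,3,\\
\lfloor 4g/3\rfloor, & r=4,5,\\
\big\lfloor (2-\tfrac1m)g\big\rfloor, & r\geq 6\text{ and } m=\lfloor r/2\rfloor.
\end{cases}
\]
We prove:

\begin{theorem}\label{thm:vanishing}
For all $g,d\geq 1$ and $r\geq 2$, the ring $R^*(\N_g(\PP^r,d))$ vanishes in degrees greater than $t(g,r)$.
\end{theorem}

The jump between $r=3$ and $r=4$ does occur, and the first two bounds cannot be improved:

\begin{theorem}\label{thm:sharp}
Let $d\geq 2g+2$. Then $R^*(\N_g(\PP^r,d))$ is nonzero in degree $g$ if $r\geq 2$, and in degree $\lfloor 4g/3\rfloor$ if $r\geq 4$. In particular, its top degree is exactly $t(g,r)$ for $2\leq r\leq 5$.
\end{theorem}

The nonzero classes are pulled back from $\M_g(\PP^r,d)$, so the guess $g+r-2$ is false whenever $r\geq 4$ and $g\geq 3r-3$.

For unramified maps, the base point can be removed at a cost that does not depend on $g$ or $d$. Let $\U_g(\PP^r,d)\subset\M_g(\PP^r,d)$ be the open locus of maps whose differential vanishes nowhere.

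\begin{theorem}\label{thm:unramified}
For $r\geq 3$, the ring $R^*(\U_g(\PP^r,d))$ vanishes in degrees greater than $t(g,r-1)+2r-2$. If $3\leq r\leq 6$ and $d\geq 2g+2$, then it is nonzero in degree $t(g,r-1)$.
\end{theorem}

For instance, the tautological ring of the Hilbert scheme of smooth connected curves of genus $g$ in $\PP^3$ vanishes above degree $g+4$, whatever the degree of the curves. We do not determine the top degree for based maps when $r\geq 6$, nor for the full space $\M_g(\PP^r,d)$. In particular, we leave open whether the bound $g+r-2$ holds on the latter when $r=2,3$.

The relations that we use come from the nilpotence of the theta divisor. They go back to Morita \cite{Morita}, and were developed by Hain \cite{Hain}, Grushevsky and Zakharov \cite{GZ}, and Randal-Williams \cite{RW}. The technique of multiplying them by cotangent classes, extracting coefficients, and pushing forward was used by Clader, Grushevsky, Janda, and Zakharov \cite{CGJZ} to reprove Theorem~\ref{thm:Looijenga}. The new step here is to regard a linear functional on the tautological ring as a polynomial. The relations force this polynomial to vanish to high order along an explicit subvariety, which bounds its degree from below.

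\smallskip
Section~\ref{sec:relations} assembles the relations into a generating series. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:example} writes out the relations responsible for the jump at $r=4$. The ground field is $\mathbb{C}$, all coefficients are rational, and $CH^*$ denotes the operational Chow ring when the space is singular.

\section{The universal Jacobian and the $\Theta$-relations}\label{sec:relations}

\subsection{Kappa classes and the theta divisor}

Let $\J\to\M_{g,1}$ be the universal Jacobian, and let $\pi\colon\C\to\J$ be the universal curve. We write $\sigma$ both for the marked section and for its class. Let $L$ be the universal line bundle of degree zero, trivialized along $\sigma$, and put
\[
u=c_1(L),\qquad \psi=\sigma^*K,\qquad \ka_{a,b}=\pi_*(K^au^b),\qquad \vt=-\tfrac12\ka_{0,2}.
\]
Denote by $R\subset CH^*(\J)$ the subring generated by $\psi$ and the $\ka_{a,b}$. We have
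\begin{equation}\label{eq:section}
\sigma u=0,\qquad \sigma K=-\sigma^2=\sigma\psi .
\end{equation}

A family of pointed maps to $\PP^r$ over a base $S$ determines a morphism $S\to\J$, by means of the line bundle $f^*\calO(1)(-d\sigma)$. If $h=\sigma^*H$, then $H=u+d\sigma+h+d\psi$. By \eqref{eq:section}, in the ring generated by $\psi$, $h$, and the $\ka_{a,b}$ we have
\begin{equation}\label{eq:compare}
\pi_*(K^aH^b)\equiv\ka_{a,b}\pmod{\psi,\,h}\qquad\text{for }a+b\geq 2.
\end{equation}
On $\N_g(\PP^r,d)$ both $\psi$ and $h$ vanish. There $K^aH^b=K^au^b$ for $a+b\geq2$, so the tautological ring is generated by the $\ka_{a,b}$, and $\ka_{a,b}=0$ for $b>r$.

We need one external result.

\begin{theorem}[Deninger--Murre \cite{DM}]
The Chow ring of an abelian scheme of relative dimension $g$ over a smooth quasi-projective variety is a direct sum of subspaces, indexed by $0\leq w\leq 2g$, on which pullback by multiplication by any integer $N$ acts as $N^w$.
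\end{theorem}

This applies to $\J$ after adding a level structure. Since $[N]^*u=Nu$, we have $[N]^*\vt=N^2\vt$, and hence $\vt^{g+1}=0$.

Let $\pi^n\colon\C^n\to\J$ be the $n$-th fiber power. It carries classes $K_l,u_l,\sigma_l$ from the $l$-th factor, and diagonal classes $\Delta_{ll'}$. Given integers $s_1,\ldots,s_n$ with sum $|s|$, the line bundle $L^{-1}(\sum s_l(p_l-p))$ defines a morphism $\C^n\to\J$. Squaring its first Chern class, we find that the pullback of $\vt$ is
\begin{equation}\label{eq:theta}
\theta=\vt+\sum_l\Big(s_lu_l+\frac{s_l^2}{2}K_l\Big)-\sum_{l<l'}s_ls_{l'}\Delta_{ll'}+|s|\sum_ls_l\sigma_l+\frac{|s|^2}{2}\psi .
\end{equation}
The relation $\theta^{g+1}=0$ holds for all integers $s_l$, and therefore holds as an identity of polynomials in the $s_l$. These identities are the $\Theta$-relations.

\subsection{A generating series for the relations}\label{subsec:series}

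The class $\ka_{a,b}$ has degree $a+b-1$, and we define its \emph{order} to be $2a+b-2$. For $j\geq 1$, let $P_j\subset\QQ[K,u]$ be the span of the monomials $K^au^b$ with $2a+b-2=j$. Together with $u^2$, these are exactly the monomials with $a+b\geq 2$. Define Hermite polynomials $h_n\in\QQ[K,u]$ by
\[
E(s)=\exp\Big(su+\frac{s^2}{2}K\Big)=\sum_{n\geq0}h_n\frac{s^n}{n!}.
\]
For $j\geq 1$ and $0\leq i\leq j/2+1$, consider the operators
\[
T_{j,0}=u\,\frac{\partial^{j+1}}{\partial s^{j+1}}\Big|_{s=0},\qquad
T_{j,i}=K^i\,\frac{\partial^{j+2-2i}}{\partial s^{j+2-2i}}\Big|_{s=0}\quad(i\geq 1),
\]
and set $q_{j,i}=T_{j,i}E\in P_j$. Introduce a variable $\tau_{j,i}$ of order $j$ and of \emph{excess} $\max(i-1,0)$. Thus $T_{j,i}$ involves multiplication by a class whose degree is the excess plus one. Order and excess are extended additively to monomials.

Put $T=\sum\tau_{j,i}T_{j,i}$, and let $T^{(l)}$ denote $T$ acting on the variable $s_l$. Define
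\begin{equation}\label{eq:Psi}
\Psi=-\frac{u^2}{2}+\sum_{n\geq 1}\frac{T^{(1)}\cdots T^{(n)}}{n!}\left[\prod_{l=1}^nE(s_l)\sum_\Gamma(-K)^{h^1(\Gamma)}\prod_{\{l,l'\}\in\Gamma}\frac{1-e^{s_ls_{l'}K}}{K}\right],
\end{equation}
where $\Gamma$ runs over the connected simple graphs on $\{1,\ldots,n\}$, and the last product is over the edges. If $K,u,s_l$ are given weights $2,1,-1$, then the bracket has weight $2-2n$, and $T_{j,i}$ raises weight by $j+2$. Hence the part $\Psi_j$ of $\Psi$ of order $j$ in the $\tau$-variables has coefficients in $P_j$, and
\begin{equation}\label{eq:triangular}
\Psi_j=\sum_i\tau_{j,i}\,q_{j,i}+\big(\text{nonlinear terms in the }\tau_{j',i}\text{ with }j'<j\big).
\end{equation}
The terms with $n\leq 2$ give
\begin{equation}\label{eq:Psi12}
\begin{aligned}
\Psi_1&=\tau_{1,0}(u^3+Ku)+\tau_{1,1}Ku,\\
\Psi_2&=\tau_{2,0}(u^4+3Ku^2)+\tau_{2,1}(Ku^2+K^2)+\tau_{2,2}K^2\\
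&\qquad-\tfrac12\big(2\tau_{1,0}u^2+\tau_{1,1}K\big)^2-\tau_{1,0}^2Ku^2 .
\end{aligned}
\end{equation}

The next proposition sums over the diagonals by the exponential formula, as in \cite{PP}.

\begin{proposition}\label{prop:relations}
Consider the coefficient in $\exp(\pi_*\Psi)$ of a $\tau$-monomial of excess $e$. Its components of degree greater than $g+e$ lie in $\psi R$.
\end{proposition}

\begin{proof}
Let $T^{(l)}$ act on classes on $\C^n$ using $K_l$ and $u_l$, and form the series
\[
\mathcal{E}=\sum_{n\geq0}\frac1{n!}\,\pi^n_*\big(T^{(1)}\cdots T^{(n)}e^\theta\big).
\]
By the $\Theta$-relations, $e^\theta$ has no component of degree greater than $g$. A $\tau$-monomial of excess $e$ in $T^{(1)}\cdots T^{(n)}$ raises degree by $n+e$, and $\pi^n_*$ lowers it by $n$. So the coefficient of this monomial in $\mathcal{E}$ vanishes above degree $g+e$. It remains to show that $\mathcal{E}\equiv\exp(\pi_*\Psi)$ modulo $\psi R$.

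The pushforward of any monomial in the $K_l,u_l,\sigma_l,\Delta_{ll'}$ lies in $R$. Every term of $T^{(l)}$ contains $K_l$ or $u_l$, so by \eqref{eq:section} the last two terms of \eqref{eq:theta} contribute only to $\psi R$ and may be dropped. From $\Delta_{ll'}^2=-K_l\Delta_{ll'}$ we get
\[
e^{-s_ls_{l'}\Delta_{ll'}}=1+\Delta_{ll'}\frac{1-e^{s_ls_{l'}K_l}}{K_l}.
\]
The product of these factors is a sum over all simple graphs on $\{1,\ldots,n\}$. For a connected component $\Gamma$, the product of the $\Delta_{ll'}$ over its edges is $(-K)^{h^1(\Gamma)}$ times the small diagonal on its vertices. The pushforward of each term is thus $e^\vt$ times a product over the components, and the exponential formula gives $\exp(\pi_*\Psi)$.
\end{proof}

Let $Q_g$ be the polynomial ring on symbols $\ka_{a,b}$, $a+b\geq 2$, modulo the components described in Proposition~\ref{prop:relations}. It surjects onto $R/\psi R$. Each defining relation has the same order as its $\tau$-monomial, so $Q_g$ is graded by both degree and order.

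\section{Proofs of vanishing and nonvanishing}\label{sec:proofs}

\subsection{A lemma on Hermite polynomials}

\begin{lemma}\label{le:Hermite}
For $1\leq m\leq j/2+1$, the elements $q_{j,0},\ldots,q_{j,m}$ form a basis of the image of $P_j$ in $\QQ[K,u]/(u^{2m+2})$.
\end{lemma}

\begin{proof}
The recursion $h_{j+2}=uh_{j+1}+(j+1)Kh_j$ allows us to replace $q_{j,0}$ by $h_{j+2}$. The elements are then $K^ih_{j+2-2i}$ for $0\leq i\leq m$. The coefficient of $K^au^b\in P_j$ in the $i$-th of them is
\[
2^i(j+2-2i)!\cdot\frac{1}{2^a\,a!\,b!}\cdot a(a-1)\cdots(a-i+1).
\]
There are $m+1$ monomials in $P_j$ with $b\leq 2m+1$, and their exponents $a$ are distinct. Up to nonzero row and column factors, the determinant is therefore a Vandermonde determinant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}

By \eqref{eq:compare}, the ring $R^*(\N_g(\PP^r,d))$ is a quotient of $Q_g/(\ka_{a,b}:b>r)$. So it suffices to prove the following.

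\begin{proposition}\label{prop:algebraic}
For $r\geq 2$, the ring $Q_g/(\ka_{a,b}:b>r)$ vanishes in degrees greater than $t(g,r)$.
\end{proposition}

\begin{proof}
We may assume that $r=2m+1$ with $m\geq 1$. Let $z$ be a nonzero linear functional on the part of degree $D=g+e$, where $e\geq 1$, and extend it by zero to the other degrees. For each generator $\ka_{a,b}$ with $b\leq r$ and with order between $1$ and $2D$, introduce a variable $\mu_{a,b}$ of the same degree and order. Set
\[
F=z\Big(\exp\big(\vt+\textstyle\sum\mu_{a,b}\ka_{a,b}\big)\Big).
\]
This is a polynomial whose monomials have degree at most $D$. Generators of order greater than $2D$ have degree greater than $D$, and the power of $\vt$ in a monomial of degree $D$ is determined by the other factors. So $F$ determines $z$, and $F\neq0$.

Set $\tau_{j,i}=0$ for $i>m$ and for $j>2D$, and identify $\mu_{a,b}$ with the coefficient of $K^au^b$ in $\Psi$. By \eqref{eq:triangular} and Lemma~\ref{le:Hermite}, this is an invertible polynomial change of variables that fixes the origin. We may thus regard the $\mu$'s and the $\tau$'s as two coordinate systems on one affine space. The definition of $Q_g$ says that
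\begin{equation}\label{eq:excess}
\text{every $\tau$-monomial of $F$ has excess at least $e$.}
\end{equation}
Define the excess of $\mu_{a,b}$ to be $\max(\lfloor b/2\rfloor-1,0)$.

\begin{claim}\label{claim:monomial}
Some $\mu$-monomial of $F$ has excess at least $e$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:monomial}]
Let $W$ be the cotangent space at the origin, and let $\overline F\in\operatorname{Sym}W$ be the first nonzero term in the Taylor expansion of $F$. Let $W_{\leq k}$ be spanned by the $\mu$'s of excess at most $k$, and let $W^{\geq k}$ be spanned by the $\tau$'s of excess at least $k$. Lemma~\ref{le:Hermite} says that $W=W_{\leq k}\oplus W^{\geq k+1}$ for every $k\geq0$. Hence the subspaces $W_{\leq k}\cap W^{\geq k}$ define a grading of $W$ that splits both filtrations. In the induced grading of $\operatorname{Sym}W$, all components of $\overline F$ have index at least $e$, by \eqref{eq:excess}. If the claim failed, they would also all have index less than $e$, and $\overline F$ would be zero.
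\end{proof}

If $m=1$, then all the variables have excess zero, so no such $z$ exists. If $m\geq 2$, then a variable $\mu_{a,b}$ of excess $k\geq 1$ has $k\leq m-1$, and its degree is at least $2k+1\geq\frac{2m-1}{m-1}k$. Therefore $(m-1)D\geq(2m-1)(D-g)$, that is, $D\leq(2-\frac1m)g$.

It remains to improve this bound when $m=2$. In this case, \eqref{eq:excess} says that $F$ vanishes to order at least $e$ along the subvariety
\[
\Lambda=\{\tau_{j,2}=0\text{ for all }j\geq 2\}.
\]
We compute the first of these equations. By \eqref{eq:Psi12}, we have $\mu_{0,3}=\tau_{1,0}$, $\mu_{1,1}=\tau_{1,0}+\tau_{1,1}$, and
\[
\mu_{2,0}-\mu_{1,2}+3\mu_{0,4}=\tau_{2,2}-5\tau_{1,0}^2+2\tau_{1,0}\tau_{1,1}-\tfrac12\tau_{1,1}^2 .
\]
Thus $\tau_{2,2}$ is equal to
\begin{equation}\label{eq:xi}
\xi=\mu_{2,0}-\mu_{1,2}+3\mu_{0,4}+\tfrac12\mu_{1,1}^2-3\mu_{1,1}\mu_{0,3}+\tfrac{15}2\mu_{0,3}^2 .
\end{equation}
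Because of its last term, $\xi$ has degree $4$.

\begin{claim}\label{claim:four}
If $m=2$, then $D\geq 4e$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:four}]
Let $x$ denote the collection of the $\mu_{a,b}$ with $b\leq3$. Let $y$ denote the collection of those with $b=4$ or $5$, other than $\mu_{0,4}$. Each $y$-variable has degree at least $4$. View $F$ as a polynomial in $y$, choose a $y$-monomial occurring in it with the largest number $\ell$ of factors, and let $G\neq0$ be its coefficient. Then $G$ is a polynomial in $x$ and $\mu_{0,4}$ of degree at most $D-4\ell$. If $\ell\geq e$, we are done.

Suppose that $\ell<e$. By the maximality of $\ell$, the polynomial $G$ is a constant multiple of an $\ell$-th partial derivative of $F$, so it vanishes to order at least $e-\ell$ along $\Lambda$. By \eqref{eq:xi}, we can rewrite $G$ as a polynomial in $x$ and $\xi$. Now $\xi$ vanishes on $\Lambda$, and $\Lambda$ projects isomorphically onto the $x$-space, by \eqref{eq:triangular} and Lemma~\ref{le:Hermite} with $m=1$. It follows that $\xi^{e-\ell}$ divides $G$. Comparing degrees gives $D-4\ell\geq 4(e-\ell)$.
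\end{proof}

Since $e=D-g$, Claim~\ref{claim:four} says that $D\leq 4g/3$.
\end{proof}

\subsection{A family of surfaces}

Let $\N_g$ be the moduli space of triples $(C,p,v)$. It is a smooth variety, and it is a classifying space for bundles of oriented surfaces of genus $g$ with one trivialized boundary circle. Let $\pi\colon\C'\to\J'$ be the pullback of $\C\to\J$ to $\N_g$. We detect classes on $\J'$ by fiberwise boundary connected sums, the construction used by Miller \cite{Miller}.

\begin{lemma}\label{le:family}
Suppose either that $k=0$ and $c=3$, or that $0\leq k\leq g/3$ and $c=5$. Then
\[
\vt^g\ka_{2,0}^k\notin\sum_{a+b\geq c}\pi_*\big(K^au^b\cdot CH^*(\C')\big).
\]
\end{lemma}

\begin{proof}
The class $\ka_{2,0}$ is nonzero in $H^2(\M_3)$, because it is ample and $\M_3$ contains complete curves. Its pullback to $\M_{3,1}$ is nonzero and has degree zero on the fibers, so it is not a multiple of $\psi$. By the Gysin sequence, it is nonzero in $H^2(\N_3)$. Hence there is a bundle over a closed oriented surface $B$, whose fiber has genus $3$ and one trivialized boundary circle, such that $\int_B\ka_{2,0}\neq0$.

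Over $S=B^k$, let $\Sigma_1,\ldots,\Sigma_k$ be the pullbacks of this bundle from the factors. Let $\Sigma_0$ be the trivial bundle of genus $g-3k$ with one boundary circle. Glue these to $S\times P$, where $P$ is a sphere with $k+1$ holes and a marked tangent vector. We obtain a surface bundle $X\to S$, classified by a continuous map $S\to\N_g$. Let $J\to S$ be the pullback of $\J'$. Collapsing the complement of the interior of $\Sigma_i$ in each fiber gives a map $\gamma_i\colon X\to X_i$ to a bundle of closed surfaces with a section. The torus bundle $J$ is the fiber product of the Jacobian bundles $J_i$ of the $X_i$.

Let $V$ be the local system formed by the first cohomology of the fibers of $J$. We have
\[
H^n(X\times_SJ)=\bigoplus_bH^{n-b}(X,\wedge^bV),
\]
where multiplication by $2$ on $J$ acts on the $b$-th summand as $2^b$. Thus $u\in H^1(X,V)$. By the Leray spectral sequence of $X\to S$, a class in this group is determined by its restrictions to the section and to a fiber. Comparing these restrictions, we get $u=\sum\gamma_i^*u_i$, where $u_i$ is the corresponding class on $X_i\times_SJ_i$. Similarly, a trivialization of the tangent bundle of $P$ gives $K=\sum\gamma_i^*K_i$. Here $K_i$ vanishes on the section, and it differs from the relative canonical class of $X_i$ by a multiple of the class of the section.

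Classes with different indices $i$ come from relative cohomology groups with disjoint supports, so their products vanish. For $a+b\geq1$, therefore,
\[
K^au^b=\sum_{i=0}^k\gamma_i^*(K_i^au_i^b).
\]
The $i$-th term is pulled back from cohomology of degree $2a+b$, with local coefficients, of a manifold of dimension $4$ if $i\geq1$, and of dimension $2$ if $i=0$. Hence $K^au^b=0$ on $X\times_SJ$ whenever $a+b\geq c$. So every class on the right-hand side of the lemma has integral zero over $J$.

On the other hand, the same formula shows that $\ka_{2,0}$ is the sum of its counterparts on the $k$ factors of $S$. Since $\vt$ is a principal polarization on each fiber,
\[
\int_J\vt^g\ka_{2,0}^k=g!\,k!\,\Big(\int_B\ka_{2,0}\Big)^k\neq0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{subsec:sharp}

Assume that $d\geq2g+2$, and write $\N=\N_g(\PP^r,d)$. On $\C'$, the line bundle $M=L(d\sigma)$ is trivialized along $\sigma$. Let $\mathcal{A}\to\J'$ be the affine bundle of tuples $(f_0,\ldots,f_r)$ of sections of $M$ whose value at $p$ is $(1,0,\ldots,0)$. Then $\N\subset\mathcal{A}$ is the complement of the image of the common zero locus
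\[
Z\subset\mathcal{A}\times_{\J'}\C'.
\]
This locus is proper over $\mathcal{A}$ and disjoint from $\sigma$. As $M(-\sigma)$ is free of base points on every fiber, $Z$ is an affine subbundle of codimension $r+1$ over $\C'\setminus\sigma$. Its class is therefore $c_1(M)^{r+1}=u^{r+1}$, and the pullback $CH^*(\C')\to CH^*(Z)$ is surjective. Excision and homotopy invariance give
\begin{equation}\label{eq:presentation}
CH^*(\N)=CH^*(\J')\big/\pi_*\big(u^{r+1}\cdot CH^*(\C')\big).
\end{equation}
By Lemma~\ref{le:family}, the class $\vt^g$ is nonzero on $\N$ if $r\geq2$, and $\vt^g\ka_{2,0}^{\lfloor g/3\rfloor}$ is nonzero if $r\geq4$. \qed

\subsection{Proof of Theorem~\ref{thm:unramified}}

The differential of a map is a section of $f^*T_{\PP^r}\otimes\omega_\pi$. The top Chern class of this bundle is
\[
\rho(K,H)=\sum_{i=0}^r\binom{r+1}{i}H^iK^{r-i}.
\]

We first prove the vanishing. Let $I\subset Q_g$ be the ideal generated by the elements $\pi_*(K^au^b\rho(K,u))$ for $a,b\geq 0$. Each of them is $(r+1)\ka_{a,b+r}$ plus terms of the same degree and of greater order. By Proposition~\ref{prop:algebraic}, a bihomogeneous element of $Q_g$ of degree $D>t(g,r-1)$ lies in the ideal $(\ka_{a,b}:b\geq r)$. Modulo $I$, it is thus a sum of elements of degree $D$ and of greater order. The order cannot exceed $2D$, so $Q_g/I$ vanishes in degree $D$.

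Let $\varpi\colon S\to\U_g(\PP^r,d)$ be the universal curve, viewed as the base of a family of pointed maps. Let $R_S\subset CH^*(S)$ be generated by $\psi$, $h$, and the $\ka_{a,b}$. This ring contains the pullbacks of all tautological classes. Since $\rho(K,H)=0$ for unramified maps, \eqref{eq:compare} shows that $R_S/(\psi,h)$ is a quotient of $Q_g/I$. Hence $R_S$ is generated as a $\QQ[\psi,h]$-module in degrees at most $t(g,r-1)$.

The tangent line at the marked point defines a morphism from $S$ to the projectivized tangent bundle of $\PP^r$, which has dimension $2r-1$. Both $\psi$ and $h$ are pulled back along it. Therefore $R_S$ vanishes above degree $t(g,r-1)+2r-1$. Every tautological class $\alpha$ on $\U_g(\PP^r,d)$ satisfies $d\,\alpha=\varpi_*(h\cdot\varpi^*\alpha)$, and the first assertion follows.

For the second, we keep the notation of Section~\ref{subsec:sharp}. Let $\N^\circ\subset\N$ be the locus of unramified maps. It is the complement of the image of the zero locus $Y\subset\N\times_{\J'}\C'$ of the differential. Let $Y_\sigma$ be the part of $Y$ over $\sigma$, and put $Y^\circ=Y\setminus Y_\sigma$.

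As $d\geq 2g+2$, taking $1$-jets exhibits $\mathcal{A}\times_{\J'}(\C'\setminus\sigma)$ as an affine bundle over the bundle of $(r+1)$-tuples of $1$-jets of $M$. The locus $Y^\circ$ is open in the preimage of the set of tuples that span a line complementary to $M\otimes\omega_\pi$. This set is open in a vector bundle over the affine bundle of such lines. Hence $Y^\circ$ is irreducible of codimension $r$, and $CH^*(\C')\to CH^*(Y^\circ)$ is surjective.

The locus $Y_\sigma$ has codimension $r+1$. It is identified with the intersection of $\N$ with an affine subbundle of $\mathcal{A}$, cut out by the $r$ functions $df_i(v)$, $1\leq i\leq r$. Its class in $\N$ is therefore zero, and its Chow ring is generated by pullbacks from $\J'$. So every cycle on $Y_\sigma$ has class zero in $\N$.

It follows that $\rho(K,u)$ is a positive multiple of $[Y]$, and that the kernel of $CH^*(\N)\to CH^*(\N^\circ)$ is the image of $\pi_*(\rho(K,u)\cdot CH^*(\C'))$. The polynomial $\rho$ is homogeneous of degree $r$. By \eqref{eq:presentation} and Lemma~\ref{le:family}, the class $\vt^g$ is nonzero on $\N^\circ$ if $r\geq3$, and $\vt^g\ka_{2,0}^{\lfloor g/3\rfloor}$ is nonzero if $r\geq5$. Both are pullbacks of tautological classes on $\U_g(\PP^r,d)$. \qed

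\section{Example}\label{sec:example}

We write out the relations of degree $g+1$ and order $2$, where the behavior of $\PP^3$ and $\PP^4$ first differs. Let $z$ be any linear functional on this part of $Q_g$, and form the polynomial $F$ as in the proof of Proposition~\ref{prop:algebraic}, with $m=2$. The only $\tau$-monomial of order $2$ and positive excess is $\tau_{2,2}$, so $F$ is a multiple of $\xi$.

Put $\vt^{[k]}=\vt^k/k!$, with $\vt^{[k]}=0$ for $k<0$. Reading off the coefficients in \eqref{eq:xi}, we obtain the following identities in $CH^{g+1}(\J')$:
\begin{align*}
\vt^{[g]}\ka_{2,0}&=-\vt^{[g-1]}\ka_{1,2}=\tfrac13\,\vt^{[g-2]}\ka_{0,4}\\
&=\vt^{[g-1]}\ka_{1,1}^2=-\tfrac13\,\vt^{[g-2]}\ka_{1,1}\ka_{0,3}=\tfrac1{15}\,\vt^{[g-3]}\ka_{0,3}^2 .
\end{align*}

When $g=2$, the last expression is zero. Pushing forward to $\N_2$, we recover the familiar vanishing of the first kappa class in genus two.

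When $g=3$, the six expressions vanish on $\N_3(\PP^3,d)$, where $\ka_{0,4}=0$. On $\N_3(\PP^4,d)$ with $d\geq 8$, they are nonzero by the proof of Theorem~\ref{thm:sharp}, and they lie in the top degree $t(3,4)=4$.

\begin{thebibliography}{99}

\bibitem{Bae} Y.~Bae, \emph{Tautological relations for stable maps to a target variety}, Ark. Mat. \textbf{58} (2020); arXiv:1901.03290.

\bibitem{CL} S.~Canning and H.~Larson, \emph{Tautological classes on low-degree Hurwitz spaces}, Int. Math. Res. Not. (2024).

\bibitem{CGJZ} E.~Clader, S.~Grushevsky, F.~Janda, and D.~Zakharov, \emph{Powers of the theta divisor and relations in the tautological ring}, Int. Math. Res. Not. (2018).

\bibitem{CM} R.~Cohen and I.~Madsen, \emph{Surfaces in a background space and the homology of mapping class groups}, Proc. Sympos. Pure Math. \textbf{80}, Amer. Math. Soc., 2009.

\bibitem{DM} C.~Deninger and J.~Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991).

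\bibitem{Diaz} S.~Diaz, \emph{A bound on the dimensions of complete subvarieties of $\M_g$}, Duke Math. J. \textbf{51} (1984).

\bibitem{Faber} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999.

\bibitem{GV} T.~Graber and R.~Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. \textbf{130} (2005).

\bibitem{GZ} S.~Grushevsky and D.~Zakharov, \emph{The double ramification cycle and the theta divisor}, Proc. Amer. Math. Soc. \textbf{142} (2014).

\bibitem{Hain} R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of moduli, Vol.~I, Int. Press, 2013.

\bibitem{Ionel} E.-N.~Ionel, \emph{Topological recursive relations in $H^{2g}(\M_{g,n})$}, Invent. Math. \textbf{148} (2002).

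\bibitem{Looijenga} E.~Looijenga, \emph{On the tautological ring of $\M_g$}, Invent. Math. \textbf{121} (1995).

\bibitem{Miller} E.~Miller, \emph{The homology of the mapping class group}, J. Differential Geom. \textbf{24} (1986).

\bibitem{Morita} S.~Morita, \emph{Families of Jacobian manifolds and characteristic classes of surface bundles. I}, Ann. Inst. Fourier \textbf{39} (1989).

\bibitem{PP} R.~Pandharipande and A.~Pixton, \emph{Relations in the tautological ring of the moduli space of curves}, Pure Appl. Math. Q. \textbf{17} (2021).

\bibitem{RW} O.~Randal-Williams, \emph{Relations among tautological classes revisited}, Adv. Math. \textbf{231} (2012).

\bibitem{Segal} G.~Segal, \emph{The topology of spaces of rational functions}, Acta Math. \textbf{143} (1979).

\bibitem{Yin} Q.~Yin, \emph{Cycles on curves and Jacobians: a tale of two tautological rings}, Algebr. Geom. \textbf{3} (2016).

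\end{thebibliography}

\end{document}
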